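# A short proof of the archimedean criterion for twisted Shalika periods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng proved that an irreducible representation of $\mathrm{GL}_{2n}(\mathbb R)$ or $\mathrm{GL}_{2n}(\mathbb C)$ with a twisted Shalika functional has a symplectic L-parameter, and that the converse holds for generic representations. We give a short proof of the full theorem that uses no homological algebra. Necessity follows from one identity whose terms are all nonnegative. Existence follows from one convergent integral and the theory of $\mathrm{GL}_2$.

## 1. Introduction

Let $F=\mathbb R$ or $\mathbb C$, and put $G_m=\mathrm{GL}_m(F)$ and $G=G_{2n}$. For $g\in G_n$ and $X\in M_n(F)$ write
$$\Delta(g)=\begin{pmatrix}g&0\\0&g\end{pmatrix},\qquad u(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix}.$$
The products $\Delta(g)u(X)$ form the Shalika group $S$, which is unimodular. Fix a character $\eta$ of $F^\times$ and a nontrivial unitary character $\psi$ of $F$, and put
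$$\xi(\Delta(g)u(X))=\eta(\det g)\,\psi(\operatorname{tr}X).$$

A *Shalika functional* on a representation of $G$ is a nonzero continuous functional $\Lambda$ with $\Lambda(gv)=\xi(g)\Lambda(v)$ for all $g\in S$. We also view $\eta$ as a character of the Weil group $W_F$. A representation of $W_F$ is *$\eta$-symplectic* if $W_F$ acts on it by similitudes of a symplectic form, with multiplier $\eta$.

**Theorem** (Geng [G, Theorem 1.2]). *Let $\pi$ be an irreducible Casselman–Wallach representation of $G$.*

**(A)** *If $\pi$ has a Shalika functional, then its L-parameter is $\eta$-symplectic.*

**(B)** *If $\pi$ is generic and its L-parameter is $\eta$-symplectic, then $\pi$ has a Shalika functional.*

### Previous work

Essentially tempered cohomological representations were treated in [CJLT] over $\mathbb R$ and in [LT] over $\mathbb C$. Generic representations with $\eta=1$ were treated in [ALMSY], through linear periods. The $p$-adic analogue of that case is in [M].

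The only proof of the full theorem that I know is Geng's [G, §§3–6 and Appendix A]. It works with Schwartz homology, for which it first establishes a Künneth formula and a Hochschild–Serre spectral sequence.

- For (A), it parametrizes the $S$-orbits on a flag variety and computes their conormal spaces and modular characters. It proves homological finiteness on each orbit, using Casselman's comparison theorem, and then excludes the unwanted contributions by an infinite descent.
- For (B), it quotes the theorem of [CJLT] on parabolic induction. It settles a remaining case on $\mathrm{GL}_4(\mathbb R)$ by proving that the homology of the boundary orbits vanishes, using a reducibility criterion.

### What is new

The theorem is Geng's, and the contribution here is the proof. As in [G], we use orbits for (A) and reduce (B) to small rank. All the homological machinery is removed, and three observations replace the computations.

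1. The orthogonal complement of $\mathfrak s=\operatorname{Lie}S$ is $\operatorname{diag}(1_n,-1_n)\,\mathfrak s$. This gives the conormal space and the modular character of every orbit at once, so the orbits need not be classified.
2. A single identity, (5) below, excludes normal derivatives and unwanted orbits together. A sum of squares replaces the descent.
3. The functional needed on $\mathrm{GL}_4(\mathbb R)$ comes from a rank-one intertwining operator followed by an everywhere convergent integral. This also removes the irreducibility and non-distinction hypotheses from the existence statement in [G, Theorem 6.2].

We also prove the theorem on parabolic induction, in a few lines. No result about Shalika or linear periods is quoted.

Several ideas are borrowed. The principle that dominance of the exponents excludes normal derivatives was used for symmetric pairs by Suzuki and Tamori [ST], whose work inspired [G]. The integral (6) is that of [M] and [CJLT], and we prove its convergence by the familiar root-exchange device (compare [JS]). The integral in (9) is the one used by Ash and Ginzburg [AG].

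## 2. Classical facts

Lie algebras are regarded as real, and $E_{ij}$ denotes a matrix unit. For a Lie group $H$ put $\delta_H(h)=|\det(\operatorname{Ad}h|_{\mathfrak h})|$. Induction is smooth and normalized, so $f(pg)=\delta_P^{1/2}(p)\tau(p)f(g)$. We write $\tau_1\times\dots\times\tau_r$ for the representation induced from $\tau_1\hat\otimes\cdots\hat\otimes\tau_r$ on a block upper triangular subgroup. This product is associative and exact in each factor.

Replacing $(\pi,\eta)$ by $(\pi\otimes|\det|^c,\ \eta|\cdot|^{2c})$ affects neither assertion of the theorem. **We therefore assume that $\eta$ is unitary.**

Call $\tau$ *discrete* if it is a character of $G_1$, or if $F=\mathbb R$ and $\tau=D_k\otimes|\det|^\lambda$. Here $k\ge1$, $\lambda\in\mathbb C$, and $D_k$ is the discrete series of $G_2$ with $\mathrm{SO}(2)$-weights $\pm(k+1),\pm(k+3),\dots$. The *exponent* of $\tau$ is the real number $e$ for which $\tau\otimes|\det|^{-e}$ is unitary.

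We use three standard facts.

**(F1) Langlands classification** [Kn]. Discrete representations correspond bijectively to irreducible representations of $W_F$. The bijection respects duals and twists, and takes central characters to determinants. Every irreducible $\pi$ is the unique irreducible quotient of a *standard module* $\tau_1\times\dots\times\tau_r$, where the $\tau_a$ are discrete with exponents $e_1\ge\dots\ge e_r$. The parameter of $\pi$ is the sum of those of the $\tau_a$.

**(F2) Generic representations** [V, Theorem 6.2]. A generic irreducible $\pi$ equals its standard module. Its factors may then be put in any order, since reordering does not change composition factors.

**(F3) Rank one** [JL, §§5–6], [W, §§10.1, 15.4]. A discrete representation of $\mathrm{GL}_2(\mathbb R)$ embeds in a principal series and has a nonzero continuous Whittaker functional. Put
$$y(x)=\begin{pmatrix}0&1\\1&x\end{pmatrix}.$$
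For $f_s$ in the principal series $\chi_1|\cdot|^s\times\chi_2|\cdot|^{-s}$ of $G_2$, the integrals
$$\int_F f_s(y(x))\,\psi(-x)\,dx\qquad\text{and}\qquad\int_F f_s(y(x)g)\,dx$$
converge absolutely for $\operatorname{Re}s\gg0$. The first, Jacquet's integral, extends to an entire family of nonzero continuous Whittaker functionals. The second extends to a meromorphic family of continuous intertwining operators into $\chi_2|\cdot|^{-s}\times\chi_1|\cdot|^{s}$.

As usual, a family of induced representations is realized on a fixed space of functions $f$ on the maximal compact subgroup, and $f_s$ denotes the extension of $f$ to the group. Holomorphic families of functionals or operators are locally equicontinuous, by the Banach–Steinhaus theorem.

The next three lemmas are also well known. We include their proofs.

**Lemma 1.** *A semisimple representation $\phi$ of $W_F$ is $\eta$-symplectic if and only if it is a direct sum of representations of the following two kinds:*

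- *$\rho\oplus(\rho^\vee\otimes\eta)$, with $\rho$ irreducible;*
- *an irreducible two-dimensional $\rho$ with $\det\rho=\eta$.*

*Proof.* Both kinds are $\eta$-symplectic. Conversely, let $\rho\subset\phi$ be irreducible, so that $\dim\rho\le2$. If the form is nondegenerate on $\rho$, then $\rho$ is of the second kind and $\phi=\rho\oplus\rho^\perp$. Otherwise $\rho$ is isotropic, and $\phi\cong\rho\oplus(\rho^\vee\otimes\eta)\oplus\rho^\perp/\rho$. Induct on the dimension. ∎

**Lemma 2.** *Let $\ell$ be a continuous functional on $D_k\otimes|\det|^\lambda$ with $\ell\circ E_{12}=0$. Then $\ell\circ(E_{11}-E_{22})=(k+1)\ell$. The same holds with the indices $1,2$ interchanged.*

*Proof.* Put $E=E_{12}$, $T=E_{11}-E_{22}$ and $R=E_{12}-E_{21}$. The dense space $V$ of $\mathrm{SO}(2)$-finite vectors is generated by two extreme weight vectors $v_\pm$. They satisfy
$$Rv_\pm=\pm\mathrm i(k+1)v_\pm,\qquad \big(T\mp\mathrm i(2E-R)\big)v_\pm=0.$$
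Hence $(T-k-1)v_\pm\in EV$. The vectors $E^aT^bv_\pm$ span $V$, and $T$ preserves $EV$. So $T$ acts on $V/EV$ by $k+1$. For the last assertion, conjugate by $y(0)$. ∎

**Lemma 3** (Bruhat [B]; see also [KV]). *Let $\tau$ be a smooth Fréchet representation of a parabolic subgroup $P$, and let $\Lambda$ be a Shalika functional on $\operatorname{Ind}_P^G\tau$. Suppose that the orbit $O=P\backslash PS$ is an open subset of the support of $\Lambda$. Put*
$$H=P\cap S,\qquad C=(\mathfrak g/(\mathfrak p+\mathfrak s))^*,\qquad\delta=\delta_H\,\delta_P^{-1/2}|_H.$$
*Then for some $m\geq0$ there is a nonzero continuous functional $\mu$ on $V=\tau\otimes_{\mathbb R}\operatorname{Sym}^mC$ such that*
$$\mu(hv)=\xi(h)\delta(h)\mu(v)\qquad(h\in H,\ v\in V).\tag{1}$$

*Proof.* The distribution $\Lambda$ has finite order, since $P\backslash G$ is compact. Restrict it to the complement of $\operatorname{supp}\Lambda\smallsetminus O$. There it is nonzero and supported on the closed submanifold $O$.

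Let $m$ be least such that $\Lambda$ kills the test sections whose $m$-jet vanishes along $O$. On test sections whose derivatives of order less than $m$ vanish along $O$, the functional $\Lambda$ is nonzero and depends only on the $m$-th normal derivative. It therefore gives a nonzero $\xi$-equivariant distribution on the homogeneous bundle over $H\backslash S$ with fibre $V\otimes\delta_P^{1/2}$.

Averaging over $H$ maps $C_c^\infty(S,V)$ onto the test sections of this bundle. By uniqueness of Haar measure, the pulled-back distribution is $\varphi\mapsto\int_S\xi(g)^{-1}\mu(\varphi(g))\,dg$ for some continuous $\mu\ne0$. The fact that it factors through the averaging map gives (1). ∎

## 3. Proof of (A)

Pull the Shalika functional back to the standard module $\operatorname{Ind}_P^G\tau$ of $\pi$, where $\tau=\tau_1\hat\otimes\cdots\hat\otimes\tau_r$.

### Step 1. Choosing an orbit

Every double coset in $P\backslash G/S$ contains a permutation matrix. Indeed, by the Bruhat decomposition, $G$ is the union of the sets $Pw(G_n\times G_n)u(M_n(F))$ over permutation matrices $w$. The group $w^{-1}Pw$ contains a product $B_1\times B_2$ of Borel subgroups of $G_n$ containing the diagonal matrices. The Bruhat decomposition $G_n=\bigcup_vB_1vB_2$ then gives
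$$G_n\times G_n=\bigcup_v\,(B_1\times B_2)(v,1)\Delta(G_n),$$
where $v$ runs over permutation matrices.

The support of the functional is thus a finite union of locally closed $S$-orbits, and one of them is open in it. After conjugating $(P,\tau)$ by a permutation matrix, we may apply Lemma 3. We obtain $m$ and $\mu$ satisfying (1).

The conjugated group $P$ is described by a map $b:\{1,\dots,2n\}\to\{1,\dots,r\}$. If $\mathfrak n$ is the Lie algebra of its unipotent radical, then
$$E_{ij}\in\mathfrak p\iff b(i)\le b(j),\qquad E_{ij}\in\mathfrak n\iff b(i)<b(j).$$
The fibres of $b$ are called *blocks*, and each has one or two elements. The Levi subgroup is $L=\prod_aL_a$, where $L_a$ is the general linear group of the block $b^{-1}(a)$ and acts through $\tau_a$.

Let $i\mapsto i'=i\pm n$ be the involution exchanging the two halves of $\{1,\dots,2n\}$. Then
$$b(i')\le b(i)\qquad\text{for }i\le n.\tag{2}$$
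Otherwise the elements $1+xE_{ii'}$ of $S$ lie in the unipotent radical of $P$, and so act unipotently on $\tau\otimes\operatorname{Sym}^mC$. But (1) gives them the eigenvalue $\psi(x)$, which is not always $1$.

The algebra $\mathfrak s$ is spanned over $F$ by the matrices
$$X_{ij}=\begin{cases}E_{ij}+E_{i'j'}&\text{if $i,j$ lie in the same half,}\\ E_{ij}&\text{if }i\le n<j.\end{cases}$$
Distinct matrices in this list have disjoint supports. So $\mathfrak h$ and $\mathfrak n\cap\mathfrak s$ are spanned by the $X_{ij}$ that they contain.

Write $i\prec j$ if $b(i)\le b(j)$ and $b(i')<b(j')$. Call a two-element block $\{i,j\}$ *loose* if $b(i')\ne b(j')$, and always label it so that $i\prec j$. Loose blocks can occur only when $F=\mathbb R$. We need two remarks.

**(a)** *If $X_{ij}\in\mathfrak n$, then $i\prec j$.*

This is clear if $i,j$ lie in the same half. If $i\le n<j$, then (2) gives $b(i')\le b(i)<b(j)\le b(j')$.

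**(b)** *If $\{i,j\}$ is loose, then $X_{ij}\in\mathfrak h\cap(E_{ij}+\mathfrak n)$, and every element of $\mathfrak h$ has $(j,i)$ entry zero.*

If $i,j$ lie in the same half, this holds because $E_{i'j'}\in\mathfrak n$ and $E_{j'i'}\notin\mathfrak p$. If $i\le n<j$, it is clear. The case $j\le n<i$ cannot occur, since (2) would give $b(j')\le b(j)=b(i)\le b(i')$.

### Step 2. The conormal space and the character $\delta$

Let $\mathfrak a\subset\mathfrak h$ be the space of real diagonal matrices $Z=\operatorname{diag}(z_1,\dots,z_{2n})$ with $z_i=z_{i'}$. Put $J=\operatorname{diag}(1_n,-1_n)$. For the form $\operatorname{Re}\operatorname{tr}(XY)$ on $\mathfrak g$ we have
$$\mathfrak s^\perp=J\mathfrak s,\qquad\mathfrak p^\perp=\mathfrak n=J\mathfrak n.$$
Left multiplication by $J$ commutes with $\operatorname{ad}\mathfrak a$. Hence, as $\mathfrak a$-modules,
$$C\cong\mathfrak p^\perp\cap\mathfrak s^\perp\cong\mathfrak n\cap\mathfrak s.\tag{3}$$

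Now take traces of $\operatorname{ad}Z$, for $Z\in\mathfrak a$, in the exact sequence
$$0\to\mathfrak h\to\mathfrak p\oplus\mathfrak s\to\mathfrak g\to C^*\to0.$$
The traces on $\mathfrak g$ and $\mathfrak s$ vanish. By (3), the trace on $\mathfrak p$ is therefore the sum of the traces on $\mathfrak h$ and on $\mathfrak n\cap\mathfrak s$. Let $\mathfrak r=\mathfrak h/(\mathfrak n\cap\mathfrak s)$ be the image of $\mathfrak h$ in $\operatorname{Lie}L$. We obtain
$$\log\delta(\exp Z)=\tfrac12\operatorname{tr}(\operatorname{ad}Z|_{\mathfrak r}).\tag{4}$$

### Step 3. Positivity

For $t\in\mathbb R^r$, let $Z(t)\in\mathfrak a$ have entries
$$z_i=t_{b(i)}+t_{b(i')}.$$
Suppose $i\prec j$. Then $z_i-z_j\ge0$ if $t_1\ge\dots\ge t_r$, and $z_i-z_j>0$ if $t_1>\dots>t_r$.

The matrix $Z(t)$ is scalar on every block that is not loose. So by (b), $\mathfrak r$ is spanned by the $E_{ij}$ of the loose blocks together with elements commuting with $Z(t)$. For $Z=Z(t)$, the right side of (4) is thus $\frac12\sum_{\text{loose}}(z_i-z_j)$.

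Fix a strictly decreasing $t^0\in\mathbb R^r$. Among the $\mathfrak a$-weight vectors $c\in\operatorname{Sym}^mC$ for which $\ell=\mu(\,\cdot\otimes c)$ is nonzero, choose one whose weight $\omega$ maximizes $\omega(Z(t^0))$. By (3) and (a), $\omega$ is a sum of $m$ linear forms $z_i-z_j$ with $i\prec j$.

Let $\{i,j\}$ be a loose block, carrying a twist of $D_{k_{ij}}$. The element $X_{ij}\in\mathfrak h$ has a positive eigenvalue under $\operatorname{ad}Z(t^0)$. So the differential of $\xi\delta$ kills it, and $\mu(\,\cdot\otimes X_{ij}c)=0$ by maximality. Now (1) and (b) give $\ell\circ\tau(E_{ij})=0$. Lemma 2, applied with the vectors in the other tensor factors held fixed, gives
$$\ell\circ\tau(E_{ii}-E_{jj})=(k_{ij}+1)\ell.$$

It follows that $\ell\circ\tau(Z(t))$ is a multiple of $\ell$, by a scalar with real part
$$\sum_{i=1}^{2n}e_{b(i)}z_i+\sum_{\text{loose}}\frac{k_{ij}+1}{2}(z_i-z_j).$$
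Put $e=(e_1,\dots,e_r)$. Since $z_i=z_{i'}$, the first sum equals $\frac12\operatorname{tr}(Z(e)Z(t))$.

Differentiate (1) along $Z(t)$, on vectors $v\otimes c$, and compare the real parts of the eigenvalues. Since $\xi$ is unitary, we get for every $t\in\mathbb R^r$
$$\boxed{\ \tfrac12\operatorname{tr}\big(Z(e)Z(t)\big)+\sum_{\text{loose}}\frac{k_{ij}}2\,(z_i-z_j)+\omega(Z(t))=0.\ }\tag{5}$$

First take $t=e$. Since $e_1\ge\dots\ge e_r$, all three terms are nonnegative. The first is a sum of squares, so $Z(e)=0$.

Then take $t=t^0$. The first term now vanishes. What remains is a sum of strictly positive numbers, one for each loose block and $m$ more. Hence **no block is loose, and $m=0$.**

### Step 4. Reading off the parameter

Now $\mu$ is a functional on $\tau$, and $b(i')$ depends only on $b(i)$. So $i\mapsto i'$ induces an involution $a\mapsto a'$ of $\{1,\dots,r\}$.

- If $a'=a$, then the block $b^{-1}(a)$ has the form $\{i,i'\}$. The centre $F^\times$ of $L_a$ lies in $H$.
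- If $a'<a$, then the block $b^{-1}(a)$ lies in the first half, by (2). The diagonal subgroup of $L_a\times L_{a'}$ lies in $H$.

Each of these subgroups is a copy of $G_1$ or $G_2$ on which $\xi=\eta\circ\det$. Its positive scalars are central in $L$, so $\delta$ is trivial on them by (4). A positive character of a general linear group is a power of $|\det|$, so $\delta$ is trivial on the whole subgroup.

In the first case, (1) says that $\tau_a$ has central character $\eta$. In the second, fixing suitable vectors in the other factors gives a nonzero continuous equivariant pairing of $\tau_a$ and $\tau_{a'}$ with values in $\eta\circ\det$. Thus $\tau_{a'}\cong\tau_a^\vee\otimes\eta$. By (F1) and Lemma 1, the parameter of $\pi$ is $\eta$-symplectic. ∎

## 4. Proof of (B)

**Proposition 4.** *Let $\pi_1,\pi_2$ be Casselman–Wallach representations of $G_{2n_1},G_{2n_2}$ with Shalika functionals $\lambda_1,\lambda_2$. Then the integral (6) below is a Shalika functional on $\pi_1\times\pi_2$. It is entire in $s$ if the $\pi_i$ are families of principal series as in (F3) and the $\lambda_i$ are Jacquet's integrals.*

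*Proof.* Let $n=n_1+n_2$, and let $Q\subset G_n$ be the block upper triangular subgroup of type $(n_1,n_2)$. Let $\mathfrak v$ and $\bar{\mathfrak v}$ be the upper right and lower left blocks of $M_n(F)$. We may realize $\pi_1\times\pi_2$ by induction from the parabolic subgroup $P\subset G$ of matrices whose four $n\times n$ blocks all lie in $\mathfrak q$. Put
$$\ell(f)=(\lambda_1\otimes\lambda_2)(f(1)).$$

The group $H=P\cap S$ consists of the elements $\Delta(q)u(X)$ with $q\in Q$ and $X\in\mathfrak q$. On such an element $\delta_H=\delta_Q(q)^2$ and $\delta_P=\delta_Q(q)^4$. Hence $\ell(hf)=\xi(h)\delta_H(h)\ell(f)$ for $h\in H$, and we can form the invariant integral
$$\Lambda(f)=\int_{H\backslash S}\xi(g)^{-1}\ell(gf)\,dg=\int_K\int_{\bar{\mathfrak v}}\ell\big(u(X)\Delta(\kappa)f\big)\,dX\,d\kappa.\tag{6}$$
Here $K=\mathrm{SO}(n)$ if $F=\mathbb R$, and $K=\mathrm{SU}(n)$ if $F=\mathbb C$.

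*Convergence.* By moderate growth, there are an integer $N$ and a continuous seminorm $\nu$ such that, for all $f$ and $X$,
$$|\ell(u(X)f)|\le(1+\|X\|)^N\nu(f).\tag{7}$$
For $Y\in\mathfrak v$, the element $n_Y=\operatorname{diag}(1_n+Y,1_n)$ lies in the unipotent radical of $P$. For $X\in\bar{\mathfrak v}$ we have $u(X)n_Y=n_Y\,u(-YX)\,u(X)$ and $YX\in\mathfrak q$. Therefore
$$\ell(u(X)n_Yf)=\psi(-\operatorname{tr}YX)\,\ell(u(X)f).$$
Differentiate repeatedly at $Y=0$. For every polynomial $p$ on the real vector space $\bar{\mathfrak v}$, this gives an element $A_p\in U(\mathfrak g_{\mathbb C})$ with
$$p(X)\,\ell(u(X)f)=\ell(u(X)A_pf).$$
Applying (7) to $A_pf$ shows that $\ell(u(X)f)$ decreases faster than any power of $\|X\|$, with bounds continuous in $f$. So (6) converges absolutely and defines a continuous $\xi$-equivariant functional.

For the families in the statement, (7) holds locally uniformly in $s$, and $A_p$ acts by operators polynomial in $s$. The convergence is then locally uniform, so $\Lambda$ is entire.

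*Nonvanishing.* Choose $f$ with $\ell(f)\ne0$. The integrand of (6) is a nonzero continuous integrable density on the orbit $H\backslash S\subset P\backslash G$. It therefore defines a nonzero finite complex measure on $P\backslash G$. The integral of $\varphi\in C^\infty(P\backslash G)$ against this measure is $\Lambda(\varphi f)$, so $\Lambda\ne0$. ∎

On a representation of $G_2$ with central character $\eta$, a Shalika functional is the same thing as a nonzero continuous Whittaker functional.

**Proposition 5.** *For every discrete $\tau$, the representation $\tau\times(\tau^\vee\otimes\eta)$ has a Shalika functional.*

*Proof.* If $\tau$ is a character, use Jacquet's integral. Otherwise $F=\mathbb R$, and $\tau$ embeds in some $I=\chi_1\times\chi_2$. Put $\chi_i'=\eta\chi_i^{-1}$ and $I'=\chi_1'\times\chi_2'$. The pairing
$$\beta(v\otimes v')=\int_{\mathrm{SO}(2)}v(\kappa)v'(\kappa)\,d\kappa$$
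identifies $I'$ with $I^\vee\otimes\eta$. Thus $I'/\tau^\perp\cong\tau^\vee\otimes\eta$, where $\tau^\perp$ is the annihilator of $\tau$.

Consider the principal series $\Pi_s=I|\det|^s\times I'|\det|^{-s}$ of $G_4$ and its subrepresentations
$$V_0=\tau|\det|^s\times\tau^\perp|\det|^{-s}\ \subset\ V=\tau|\det|^s\times I'|\det|^{-s}.$$
As spaces of functions on $\mathrm O(4)$, these do not depend on $s$. At $s=0$ we have $V/V_0\cong\tau\times(\tau^\vee\otimes\eta)$.

Let $y_i(x)\in G_4$ be the matrix $y(x)$ placed in rows and columns $i,i+1$. By (F3), the integral $M_sf(g)=\int f_s(y_2(x)g)\,dx$ extends to a meromorphic family of intertwining operators
$$M_s:\Pi_s\longrightarrow\big(\chi_1|\cdot|^s\times\chi_1'|\cdot|^{-s}\big)\times\big(\chi_2|\cdot|^s\times\chi_2'|\cdot|^{-s}\big).$$
Both bracketed factors have central character $\eta$. Proposition 4, applied to their Jacquet integrals, gives an entire family $\Lambda_s$ of Shalika functionals on the target. So
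$$T_s=\Lambda_s\circ M_s$$
is a meromorphic family of continuous $\xi$-equivariant functionals on $\Pi_s$.

We compute $T_s$ for $\operatorname{Re}s\gg0$. The parabolic subgroup in Proposition 4 is conjugate to the standard one by $y_2(0)$, and $y_2(0)u(xE_{21})=y_2(x)$. So for a scalar-valued function $\Phi$ in the target, (6) reads
$$\Lambda_s(\Phi)=\int_{\mathrm{SO}(2)}\int_{\mathbb R^3}\Phi\big(y_1(x_{11})y_3(x_{22})y_2(x_{21})\Delta(\kappa)\big)\,\psi(-x_{11}-x_{22})\,dx\,d\kappa.$$
Direct multiplication gives
$$y_2(x_{12})\,y_1(x_{11})\,y_3(x_{22})\,y_2(x_{21})=\begin{pmatrix}0&1_2\\1_2&X\end{pmatrix}=:w(X),\qquad X=(x_{ij}).\tag{8}$$
Consequently
$$\begin{aligned}T_s(f)&=\int_{\mathrm{SO}(2)}\int_{M_2(\mathbb R)}f_s\big(w(X)\Delta(\kappa)\big)\,\psi(-\operatorname{tr}X)\,dX\,d\kappa\\&=\int_{M_2(\mathbb R)}\beta\big(f_s(w(X))\big)\,\psi(-\operatorname{tr}X)\,dX.\end{aligned}\tag{9}$$
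These integrals converge absolutely for $\operatorname{Re}s\gg0$, because by (8) the integral of $|f_s|$ is a succession of four convergent rank-one intertwining integrals. In the second line we used $w(X)\Delta(\kappa)=\Delta(\kappa)w(\kappa^{-1}X\kappa)$ and viewed $f_s$ as a function with values in $I\hat\otimes I'$.

The pairing $\beta$ vanishes on $\tau\hat\otimes\tau^\perp$. So (9) shows that $T_s$ kills $V_0$ for $\operatorname{Re}s\gg0$, and hence identically in $s$.

On the other hand, for $f\in V$ the function $X\mapsto f_s(w(X))$ can be any element of $C_c^\infty(M_2(\mathbb R))\otimes\tau\otimes I'$, since the $w(X)$ parametrize the open Bruhat cell. As $\beta\ne0$ on $\tau\otimes I'$, formula (9) shows that $T_s|_V$ is not identically zero.

Let $T=\lim_{s\to0}s^{-j}T_s|_V$ be the leading nonzero Laurent coefficient at $s=0$. By local equicontinuity, $T$ is continuous, and the identity $T_s\circ\Pi_s(g)=\xi(g)T_s$ for $g\in S$ passes to the limit. Since $T$ kills $V_0$, it is a Shalika functional on $V/V_0\cong\tau\times(\tau^\vee\otimes\eta)$. ∎

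**End of the proof of (B).** By (F1), (F2) and Lemma 1, $\pi$ is a product of factors of two kinds:

- $\tau\times(\tau^\vee\otimes\eta)$, with $\tau$ discrete;
- a discrete representation of $\mathrm{GL}_2(\mathbb R)$ with central character $\eta$.

Factors of the first kind have a Shalika functional by Proposition 5, and those of the second kind have one by (F3). By Proposition 4, so does $\pi$. ∎
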